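# When Choosing Controls by Pre-Treatment Fit Needs No Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Researchers often choose a control group, or fit synthetic control weights, by minimizing squared pre-treatment gaps, and then test the effect as if the control had been fixed. We determine when this is valid. Suppose outcomes are normal with a covariance that is separable across regions and time, as when independent regions share one pattern of serial correlation. Under parallel trends, the conventional test keeps its level after any penalized least-squares choice among any number of candidates. Under arbitrary violations, the margin of error grows only by a term in the selected control's own violation. A Student version is valid in finite samples with unknown serial covariance. Separability is also necessary. Under every other normal covariance, some choice between two control pools, with some baseline weights, makes the test overreject. The proofs rest on a new inequality for a Gaussian matrix evaluated at the minimizer of a quadratic form.

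Journal of Economic Literature classification: C12, C21, C23.

## 1. Introduction

Does a researcher who compares fifty control groups need a wider confidence interval than one who considers only one? Hoshino and Nakano (2026) show that the search can matter greatly. In one of their difference-in-differences (DiD) designs, five controls all have parallel trends, yet picking the best pre-treatment fit makes a 5 percent test reject a true null 21.16 percent of the time. They restore validity by conditioning on the choice from a fixed finite menu. In one application their adjusted interval is 98 times as long as the conventional one. They also give a two-control model in which ranking makes the test conservative. Which case should a researcher expect, and what happens with a continuum of synthetic controls?

We show that the answer turns on one property of the covariance. Call it *separable* if it is the product of a covariance across regions and a covariance across dates. Either factor can be arbitrary. Under separability and parallel trends, no penalized least-squares choice of control raises the size of the conventional test. The researcher can compare single regions, overlapping pools, or all convex combinations of donors, with any fixed weighting of the pre-treatment periods. Without separability, a simple choice between two pools can raise the size (Theorem 3).

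What if some controls are invalid, which is the usual reason to search? Theorem 1 places no restriction on the means. With the nominal probability, the estimation error is at most the conventional margin plus an explicit measure of the *selected* control's departure from parallel trends. The bound involves neither the number of candidates nor the violations of those that lose.

Two feasible versions follow. With region-level data, Theorem 5 gives a finite-sample test after synthetic control or matching that needs no estimate of the serial covariance. With large samples within regions, Corollary 6 drops normality and allows estimated standard errors.

The closest result is due to de Chaisemartin and D'Haultfœuille (2026), who build on Roth (2022). They use the Gaussian correlation inequality of Royen (2014) to show that a symmetric convex pre-test cannot reduce coverage for one prespecified, correctly specified comparison. The event that a control beats its rivals is not convex, so that argument does not extend to ranking. Convexity is in fact insufficient here: a rule based on the worst pre-treatment gap can overreject even under separability (Proposition 4).

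Rubin and Thomas (1992) study matching under proportional covariances, for affinely invariant rules. Wang and Li (2023) analyze the best of several random assignments under the Mahalanobis distance, and Schindl and Branson (2024) analyze rerandomization with a cutoff on a general quadratic form. We allow any quadratic form and any dependence among candidates. Error bounds for synthetic control in factor models contain terms that grow with the donor pool (Abadie, Diamond and Hainmueller, 2010; Ben-Michael, Feller and Rothstein, 2021). Simultaneous and conditional inference apply under any covariance but change the interval (Berk et al., 2013; Lee et al., 2016; Andrews, Kitagawa and McCloskey, 2024). We ask when no change is needed.

## 2. Why a least-squares search adds no multiplicity

### 2.1. The comparisons, the covariance, and the rule

There is one treated region and there are $J$ controls. For control $j$, let $D_j\in\mathbb R^m$ collect the treated-minus-control pre-treatment gaps used to judge fit. These may be coordinates of the centered gap path, or may also include levels and covariates. Let $T_j$ be the DiD estimate using control $j$. Write $D=(D_1,\ldots,D_J)$ and $T=(T_1,\ldots,T_J)'$, and let $Y$ be the matrix with columns $Y_j=(D_j',T_j)'$.

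A weighted control $w\in\mathbb R^J$, with entries summing to one, has gaps $Dw$ and estimate $\hat\tau_w=w'T$. Let $\tau$ be the average treatment effect on the treated (ATT), and put

$$d_w=\mathbb E\,Dw,\qquad \Delta_w=\mathbb E\,\hat\tau_w-\tau .$$

We say that $w$ *has parallel trends* if $d_w=0$ and $\Delta_w=0$. This covers the pre-treatment periods as well as the post-treatment comparison.

**Assumption 1 (Separable covariance).** $Y$ is normal and, for positive definite matrices $\Omega$ and $\Gamma$,

$$\operatorname{Cov}(Y_j,Y_k)=\Omega_{jk}\Gamma,\qquad \Gamma=\begin{pmatrix}\Gamma_D&\gamma\\ \gamma'&v\end{pmatrix}.$$

The matrix $\Omega$ allows unequal sample sizes and spatial dependence. The matrix $\Gamma$ allows any serial dependence. The conventional standard error of $\hat\tau_w$ is $\sigma_w=(v\,w'\Omega w)^{1/2}$.

**Least-squares rules (L).** Fix a compact menu $\mathcal W$ of weighted controls, a real lower semicontinuous penalty $p$, a continuous multiplier $h\ge0$, a matrix $A\succeq0$, and a cutoff $r\le\infty$. The researcher chooses $\hat w\in\mathcal W$ to minimize

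$$L(w)=p(w)+h(w)\,(Dw)'A(Dw) \tag{1}$$

and reports on the event $\mathcal R=\{L(\hat w)\le r\}$. Ties follow a fixed priority, which is any order for a finite menu and lexicographic order otherwise. If $A\succ0$ and $h>0$, any measurable tie rule based on $D$ is allowed.

Table 1 lists examples. We use $\Phi$ and $\phi$ for the standard normal distribution function and density, and $z_q=\Phi^{-1}(q)$.

*Table 1. Workflows that satisfy (L)*

| Workflow | Specification |
|---|---|
| Best single control or best pool | Finite menu, $p=0$, $h=1$ |
| Fit on paths, levels, or both | Any fixed $A$ |
| Synthetic control | $\mathcal W$ is the simplex |
| Ridge, lasso, or sparse weights | $p$ is the corresponding penalty |
| Largest pre-trend $p$-value, reported if it passes | $A=\Gamma_D^{-1}$, $h(w)=1/w'\Omega w$, $r$ a chi-squared quantile |
| Preferred control with a fallback | Two candidates, with $h=0$ for the fallback |

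### 2.2. The error of the selected comparison

Write $\|x\|_*=(x'\Gamma_D^{-1}x)^{1/2}$. Measure the violation of control $w$ by

$$K_w=\|\gamma\|_*\|d_w\|_*+\left|\Delta_w-\gamma'\Gamma_D^{-1}d_w\right|. \tag{2}$$

This is zero if $w$ has parallel trends, and it never exceeds $|\Delta_w|+2\|\gamma\|_*\|d_w\|_*$.

**Theorem 1 (No penalty for the search).** *Under Assumption 1 and (L), for all means and every $c\ge0$,*

$$\Pr\left\{|\hat\tau_{\hat w}-\tau|>c\,\sigma_{\hat w}+K_{\hat w},\ \mathcal R\right\}\le 2\Phi(-c)\Pr(\mathcal R). \tag{3}$$

*The same bound holds for the selected contrast $\tau+\Delta_{\hat w}$ in place of $\tau$, with $\Delta_w$ set to zero in (2).*

The second statement concerns the target of Hoshino and Nakano (2026). For that target, only the winner's own mean pre-treatment gap enters the bound.

**Corollary 2 (Conventional and bias-aware intervals).** *Under Assumption 1 and (L), suppose $\Pr(\mathcal R)>0$. The following hold conditional on $\mathcal R$.*

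1. *If every candidate has parallel trends, $\hat\tau_{\hat w}\pm z_{1-\alpha/2}\sigma_{\hat w}$ covers $\tau$ with probability at least $1-\alpha$. The mean of $(\hat\tau_{\hat w}-\tau)^2/\sigma^2_{\hat w}$ is at most one.*
2. *For all means, the probability that the selected control has parallel trends and this interval misses $\tau$ is at most $\alpha$.*
3. *If $K_w\le \bar K(w)$ on the menu, $\hat\tau_{\hat w}\pm\{z_{1-\alpha/2}\sigma_{\hat w}+\bar K(\hat w)\}$ covers $\tau$ with probability at least $1-\alpha$.*

*Proof.* Take $c=z_{1-\alpha/2}$ in (3). For the second moment, integrate (3) against $2c\,dc$. ∎

Part 3 supports a sensitivity analysis in the spirit of Rambachan and Roth (2023) after fitting the weights. Its width is close to the best possible without any search. For one prespecified control with $(d_w,\Delta_w)$ proportional to $(\gamma,v)$, we have $K_w=|\Delta_w|$. A fixed half-width must then be at least $z_{1-\alpha}\sigma_w+K_w$. At the 5 percent level, part 3 exceeds this by less than 0.32 standard errors.

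The pre-treatment gap cannot be dropped from (2). Take $m=1$ and many independent, identically distributed controls with $\Delta_w=0$ and common mean gap $d\neq0$. The best observed gap tends to zero, so the bias tends to $-\gamma d/\Gamma_D$. This is the regression to the mean described by Daw and Hatfield (2018).

These statements average over the chosen control. Suppose the menu consists of the single controls, the model and loss treat them symmetrically, and ties have probability zero. Then the statements also hold conditional on each winner, because all winners have the same conditional error law.

Because the means are arbitrary, Theorem 1 also applies when $Y$ is a separable normal array plus an independent shock of any distribution. Condition on the shock and include it in $d_w$ and $\Delta_w$.

### 2.3. How the number of candidates drops out

Consider one pre-treatment gap and parallel trends. After standardizing, the loss is $p(w)+h(w)z_w^2$, where each $z_w$ is standard normal. Take $h>0$, fix $c$, and let $w^\circ$ minimize $p(w)+h(w)c^2$. This candidate is not random. If $|z_{w^\circ}|\le c$, then

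$$p(\hat w)+h(\hat w)z_{\hat w}^2\le p(w^\circ)+h(w^\circ)c^2\le p(\hat w)+h(\hat w)c^2 ,$$

so $|z_{\hat w}|\le c$. One fixed candidate therefore bounds the tail of the winner.

With several gaps, a winner can offset a large gap in one direction by small gaps in others. We handle this by completing the square in the direction that predicts the effect error and replacing that square by its value at the threshold. The replacement can only increase rejection, and it lowers the rank of the loss. A direction of noise then no longer affects the choice and can be integrated out. Repeating these two steps removes the loss entirely. Appendix A.2 gives the resulting inequality.

## 3. When choosing controls does inflate the size

### 3.1. Separability is necessary

Changing the baseline weights on the pre-treatment periods replaces $T$ by $T-D'\beta$ for some $\beta\in\mathbb R^m$. When $D$ holds centered gaps, a small $\beta$ perturbs the usual equal weights and keeps them positive. A *fallback rule* uses pool $w$ if one pre-treatment contrast $|f'Dw|$ is below a cutoff, and pool $\tilde w$ otherwise. It satisfies (L) with $A=ff'$.

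**Theorem 3 (Characterization).** *Let $J\ge2$. Suppose $Y$ is normal with positive definite covariance and every control has parallel trends. Fix $0<\alpha<1$, and let the conventional two-sided test use the true fixed-comparison standard errors. The following are equivalent.*

*(a) The covariance is separable.*

*(b) For every $\beta$ and every rule satisfying (L), the test based on $T-D'\beta$ has size at most $\alpha$ conditional on a report.*

*(c) For all $\beta$ near zero, that test has size at most $\alpha$ after every fallback rule between two pools with strictly positive weights.*

Suppose regions are independent, and let $\Gamma_j\succ0$ be the covariance of region $j$'s contribution to the gaps and estimates, with $j=0$ treated. Then $\operatorname{Cov}(Y_j,Y_k)=\Gamma_0+\mathbf 1\{j=k\}\Gamma_j$. Separability holds exactly when all the $\Gamma_j$ are proportional. Regions may differ in how noisy they are, but not in how their noise is correlated over time.

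This explains the overrejection in Figure 1 of Hoshino and Nakano (2026). There, each estimate is uncorrelated with its own gaps and correlated with its rivals' gaps. Under separability, $\operatorname{Cov}(D_k,T_j)=\Omega_{kj}\gamma$, so that pattern cannot occur.

### 3.2. The quadratic loss matters

For one prespecified control, every symmetric convex screen is harmless. The corresponding statement for ranking is false.

**Proposition 4 (Worst-period fit).** *For every $0<\alpha<1$, there is a model satisfying Assumption 1, with $m=J=2$ and parallel trends, and there are constants $p_1,p_2$, such that choosing $j$ to minimize $p_j+\max(|D_{j1}|,|D_{j2}|)$ gives the conventional test size greater than $\alpha$.*

## 4. Feasible inference

### 4.1. Few regions and unknown serial covariance

With one outcome per region and period, $\Gamma$ may have more entries than the data can estimate. As in Donald and Lang (2007), we use variation across regions to studentize. Suppose $\Omega$ is known up to scale. Let $t$ be the $1-\alpha/2$ Student quantile with $J-1$ degrees of freedom, and put $k_\alpha^2=t^2/(t^2+J-1)$. Define

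$$C=\left\{\tau_0:\ (\hat\tau_{\hat w}-\tau_0)^2\le k_\alpha^2\,(\hat w'\Omega\hat w)\,(T-\tau_0\mathbf 1)'\Omega^{-1}(T-\tau_0\mathbf 1)\right\}. \tag{4}$$

For a fixed control, this inverts an exact $t$-test. The variance estimate uses the $J-1$ directions of $T-\tau_0\mathbf 1$ that are uncorrelated with the effect estimate.

**Theorem 5 (Finite-sample Student inference).** *Under Assumption 1 and (L), suppose $J\ge2$ and all $J$ controls have parallel trends. For every $m$ and every $\Gamma$,*

$$\Pr(\tau\notin C,\ \mathcal R)\le\alpha\Pr(\mathcal R).$$

The leading case has independent, identically distributed normal errors across all $J+1$ regions. Region effects cancel when the gaps are centered, and common time effects always cancel. The errors can include any number of common factors with independent, identically distributed normal loadings.

Let $x_j$ be region $j$'s post-treatment change from baseline, with $\tau_0$ subtracted for the treated region. Here $\Omega=I+\mathbf 1\mathbf 1'$, and the test rejects when

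$$\Big(x_0-\sum_{j=1}^J\hat w_jx_j\Big)^2>k_\alpha^2\,(1+\|\hat w\|^2)\sum_{j=0}^J(x_j-\bar x)^2 .$$

The set $C$ is a bounded interval if $k_\alpha^2(1+\|\hat w\|^2)J/(J+1)<1$. At the 5 percent level, this holds for all convex weights once $J\ge6$. The usual placebo test, which ranks the treated region among all regions, cannot reject at that level with fewer than 19 controls.

### 4.2. Large samples within regions

Now fix $m$ and $J$, and let the distribution, means, and rule vary with $n$. Assume that the menus have a bounded number of elements, or that the menus and the graphs of $p$ and $h$ are semialgebraic of bounded complexity. The second case includes the simplex with ridge or lasso penalties.

**Corollary 6 (Estimated standard errors).** *Suppose $\Gamma_n^{-1/2}(Y_n-\mathbb EY_n)\Omega_n^{-1/2}$ converges in law to a matrix of independent standard normals, and $\sup_w|\hat\sigma_w/\sigma_w-1|\to_p0$. Define $\sigma_w$ and $K_w$ from $\Gamma_n$ and $\Omega_n$. Then, for every $c\ge0$,*

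$$\limsup_{n\to\infty}\left[\Pr\left\{|\hat\tau_{\hat w}-\tau|>c\,\hat\sigma_{\hat w}+K_{\hat w},\ \mathcal R\right\}-2\Phi(-c)\Pr(\mathcal R)\right]\le0 .$$

The conclusion holds along every sequence of means, including those that approach perfect fit or population ties.

## 5. Discussion

A reader assessing an estimate that followed a search for controls can ask three questions.

**Is the covariance separable?** If not, validity depends on the particular rule, and an adjustment such as that of Hoshino and Nakano (2026) may be needed.

**Was the choice made by least squares?** If so, under separability the reader need not know the menu or the penalty. The matrix $A$, the penalty, and the baseline weights must not be tuned on the same outcomes. A screen on a different statistic leaves the joint probability of reporting and falsely rejecting at most $\alpha$ under parallel trends, but we do not bound the conditional probability.

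**How far could the selected control be from parallel trends?** Equation (2) converts the answer into a margin of error. It requires a bound on the mean gap. The observed gap is not a substitute, because the search made it small.

Our results concern one effect at a time, so several effects require a Bonferroni correction. We do not know whether joint Wald or sup-$t$ regions remain valid after every rule satisfying (L).

## Appendix A. Proofs

### A.1. The standardized problem and the replacement step

Let $G$ be an $(m+1)\times J$ matrix. For $w\in\mathcal W$, let $u_w\in\mathbb R^J$ be a unit vector and let $b_w\in\mathbb R^{m+1}$, both continuous in $w$. In this and the next two subsections, put

$$z_w=Gu_w+b_w,\qquad L(w)=p(w)+h(w)\,z_w'Az_w ,$$

where $p$ and $h$ are as in (L) and $A\succeq0$ has order $m+1$. Add a no-report option $\varnothing$ with loss $r$ and last priority. Let $S$ be the first minimizer over $\mathcal W\cup\{\varnothing\}$, so that $\mathcal R=\{S\ne\varnothing\}$. It exists by compactness and is measurable (Rockafellar and Wets, 1998, Theorem 14.37).

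An orthogonal projection $\Pi$ *carries* the loss if $A=\Pi A\Pi$. In that case $S$ is a function of $\Pi G$.

**Lemma A1 (Replacement).** *Let $\Pi$ carry the loss, and let $a$ be a unit vector in its range. Let $c_w\ge0$ be continuous in $w$, and let $\pi\in[0,1]$. Put*

$$V(w)=\mathbf 1\{|a'z_w|>c_w\},\qquad V(\varnothing)=\pi .$$

*There is another loss of the same form whose first minimizer $S^\circ$ satisfies $V(S)\le V(S^\circ)$ for every $G$. It is carried by a projection $\Pi^\circ$ onto a subspace of codimension one in the range of $\Pi$.*

*Proof.* Let $\kappa\ge0$ be the largest number for which $A^\circ=A-\kappa aa'\succeq0$. Then $A^\circ=\Pi A^\circ\Pi$. This matrix has a nonzero null vector in the range of $\Pi$, since otherwise $\kappa$ could be increased. Let $\Pi^\circ$ project onto the orthogonal complement of that vector within the range of $\Pi$. Define $L^\circ(\varnothing)=r$ and

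$$L^\circ(w)=p(w)+\kappa h(w)c_w^2+h(w)z_w'A^\circ z_w=L(w)-\kappa h(w)\{(a'z_w)^2-c_w^2\}.$$

This loss has the required form and is carried by $\Pi^\circ$.

Suppose $V(S)>V(S^\circ)$. Then $S$ is either $\varnothing$ or above its threshold, and $S^\circ$ is either $\varnothing$ or within its threshold. Therefore

$$L^\circ(S)\le L(S)\le L(S^\circ)\le L^\circ(S^\circ)\le L^\circ(S).$$

All four inequalities are equalities, so both candidates minimize both losses. The common priority gives $S=S^\circ$, a contradiction. ∎

If $A$ is positive definite on the range of $\Pi$ and $h>0$, then $\kappa h>0$. The first inequality in the chain is then strict when $S\neq\varnothing$, and the second is strict when $S=\varnothing$. No priority among elements of $\mathcal W$ is needed for $S$ in that case, which justifies the last sentence of (L).

We use two elementary facts. First,

$$\mathbb E\,V(S)\le\pi\quad\Longleftrightarrow\quad\Pr(|a'z_S|>c_S,\ \mathcal R)\le\pi\Pr(\mathcal R). \tag{A1}$$

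Second, suppose nonnegative variables $X$ and $X_0$ satisfy $\Pr(X>t,\mathcal R)\le\Pr(X_0>t)\Pr(\mathcal R)$ for all $t\ge0$. For bounded, continuous, nondecreasing $F$, writing $F(x)=F(0)+\int\mathbf 1\{x>t\}\,dF(t)$ gives

$$\mathbb E\{F(X)\mathbf 1_{\mathcal R}\}\le\mathbb E F(X_0)\Pr(\mathcal R). \tag{A2}$$

### A.2. The Gaussian selection inequality

**Lemma A2.** *Let $G$ have independent standard normal entries, and let $\Pi$ carry the loss. For a unit vector $a$, put*

$$B_w=\|\Pi a\|\,\|\Pi b_w\|+|a'(I-\Pi)b_w| .$$

*Then, for every $c\ge0$,*

$$\Pr(|a'z_S|>c+B_S,\ \mathcal R)\le2\Phi(-c)\Pr(\mathcal R).$$

*Proof.* We induct on the rank of $\Pi$, proving the claim for all losses, all $a$, and all $c$ at once.

*Case 1: $\Pi a=0$.* This includes rank zero. The vector $G'a$ is independent of $\Pi G$. Given $\Pi G$, on $\mathcal R$, the variable $a'Gu_S$ is therefore standard normal. Since $|a'z_S|\le|a'Gu_S|+B_S$, the claim follows.

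*Case 2: $\Pi a=a$.* Here $B_w=\|\Pi b_w\|$. Apply Lemma A1 with $c_w=c+B_w$ and $\pi=2\Phi(-c)$. Let $B^\circ_w$ be defined using $\Pi^\circ$. Since $(I-\Pi^\circ)a=(\Pi-\Pi^\circ)a$, the Cauchy–Schwarz inequality gives

$$B_w^\circ\le\|\Pi^\circ a\|\,\|\Pi^\circ b_w\|+\|(\Pi-\Pi^\circ)a\|\,\|(\Pi-\Pi^\circ)b_w\|\le\|\Pi b_w\|=B_w .$$

The induction hypothesis and (A1) give $\mathbb EV(S^\circ)\le\pi$. Hence $\mathbb EV(S)\le\pi$, which is the claim.

*Case 3: $0<\rho=\|\Pi a\|<1$.* Write $a=\rho a_1+\eta a_2$, where $\eta=(1-\rho^2)^{1/2}$ and $a_1,a_2$ are unit vectors in the range and kernel of $\Pi$. On $\mathcal R$, put

$$X=(|a_1'z_S|-\|\Pi b_S\|)_+,\qquad e=a_2'Gu_S .$$

Given $\Pi G$, the variable $a_1'z_S$ is fixed and $e$ is standard normal. We have $a'z_S=\rho a_1'z_S+\eta e+a'(I-\Pi)b_S$, so

$$|a'z_S|-B_S\le|\rho\operatorname{sgn}(a_1'z_S)X+\eta e| .$$

For a standard normal $Z$, the function $F(t)=\Pr(|\rho t+\eta Z|>c)$ is even, continuous, and nondecreasing on $t\ge0$. The probability to be bounded is thus at most $\mathbb E\{F(X)\mathbf 1_{\mathcal R}\}$.

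Case 2, applied to $a_1$, gives $\Pr(X>t,\mathcal R)\le\Pr(|Z|>t)\Pr(\mathcal R)$ for all $t\ge0$. Apply (A2) and note that $\mathbb EF(|Z|)=2\Phi(-c)$. ∎

Case 3 uses the classical observation that adding independent symmetric unimodal noise preserves peakedness comparisons (Birnbaum, 1948).

*Proof of Theorem 1.* Write $Y=\mathbb EY+\Gamma^{1/2}G\Omega^{1/2}$ and $s_w=(w'\Omega w)^{1/2}$. Set

$$u_w=\frac{\Omega^{1/2}w}{s_w},\qquad b_w=\frac{\Gamma^{-1/2}}{s_w}\binom{d_w}{\Delta_w},\qquad a=\frac{\Gamma^{1/2}e_{m+1}}{\sqrt v},\qquad H=(I_m,0)\,\Gamma^{1/2},$$

where $e_{m+1}$ is the last coordinate vector. Then $Dw=s_wHz_w$ and $a'z_w=(\hat\tau_w-\tau)/\sigma_w$.

The loss (1) has the standardized form, with multiplier $h(w)s_w^2$ and matrix $H'AH$. Because $HH'=\Gamma_D$, it is carried by $\Pi=H'\Gamma_D^{-1}H$. From $Ha=\gamma/\sqrt v$ and $Hb_w=d_w/s_w$, we obtain

$$\|\Pi a\|=\frac{\|\gamma\|_*}{\sqrt v},\qquad\|\Pi b_w\|=\frac{\|d_w\|_*}{s_w},\qquad a'(I-\Pi)b_w=\frac{\Delta_w-\gamma'\Gamma_D^{-1}d_w}{\sigma_w}.$$

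Thus $\sigma_wB_w=K_w$, and Lemma A2 gives (3). For the second statement, apply (3) to $(D,\,T-\mathbb ET)$, which yields the same choice. ∎

### A.3. Studentization

The variance estimate and the selection use the same observations. We deal with this by proving the inequality conditional on the length of the vector of effect errors.

For a unit vector $a$ and $\ell>0$, let $P_{a,\ell}$ be the law of a standard normal $G$ given $\|G'a\|=\ell$. Under this law,

$$G=ag'+(I-aa')\tilde G,$$

where $g$ is uniform on the sphere of radius $\ell$ in $\mathbb R^J$ and $\tilde G$ is an independent standard normal matrix.

**Lemma A3.** *Let $J\ge2$, $b_w=0$ for all $w$, and $c\ge0$. Put $\pi=P_{a,\ell}(|u'g|>c)$ for any fixed unit vector $u$. Then*

$$P_{a,\ell}(|u_S'g|>c,\ \mathcal R)\le\pi\,P_{a,\ell}(\mathcal R).$$

*Proof.* Induct on the rank of a projection $\Pi$ that carries the loss. If $\Pi a=0$, then $S$ is independent of $g$ and equality holds. If $\Pi a=a$, use Lemma A1 with $c_w=c$, the induction hypothesis, and (A1).

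Otherwise, define $\rho,\eta,a_1$ as in Lemma A2. The vector $a^\perp=(a_1-\rho a)/\eta$ has unit length and is orthogonal to $a$. Put $x=G'a_1$. Then

$$x=\rho g+\eta\,\tilde G'a^\perp,\qquad \Pi G=a_1x'+(\Pi-a_1a_1')\tilde G .$$

The projection $\Pi-a_1a_1'$ annihilates $a$ and $a^\perp$, so the last term is independent of $(g,x)$. The law of $(g,x)$ is invariant under simultaneous rotations. We draw three conclusions.

- Given $\|x\|=\ell_1$, the matrix $\Pi G$ has the same law as under $P_{a_1,\ell_1}$.
- The vector $g$ is independent of $\|x\|$.
- Given $\Pi G$, the vector $g$ has density proportional to $\exp(\rho x'g/\eta^2)$ on its sphere.

Fix $\|x\|=\ell_1>0$. By symmetry, $\Pr(|u'g|>c\mid\Pi G)=F(|u'x|)$ for a continuous function $F$ on $[0,\ell_1]$.

We show by reflection that $F$ is nondecreasing. Take unit vectors $u,\tilde u$ in a plane containing $x$, with $u'x>\tilde u'x\ge0$. The vectors $y_\pm=(u\pm\tilde u)/2$ are orthogonal, and $x=\lambda_+y_++\lambda_-y_-$ with $\lambda_\pm>0$. Reflection in $y_-^\perp$ exchanges $u$ and $\tilde u$ and sends $x$ to $\tilde x=\lambda_+y_+-\lambda_-y_-$. Hence $F(u'x)-F(\tilde u'x)$ is a positive multiple of the spherical integral of

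$$\left[\mathbf 1\{|u'g|>c\}-\mathbf 1\{|\tilde u'g|>c\}\right]\left[\cosh(\rho x'g/\eta^2)-\cosh(\rho\tilde x'g/\eta^2)\right].$$

Each bracket is zero or has the sign of $(y_+'g)(y_-'g)$. The integral is therefore nonnegative.

The case $\Pi a_1=a_1$ has already been proved at this rank. Apply it under $P_{a_1,\ell_1}$ and use (A2). For a fixed unit vector $u$, this gives

$$\mathbb E\{F(|u_S'x|)\mathbf 1_{\mathcal R}\mid\ell_1\}\le\mathbb E\{F(|u'x|)\mid\ell_1\}\Pr(\mathcal R\mid\ell_1).$$

The left side is $\Pr(|u_S'g|>c,\mathcal R\mid\ell_1)$. The expectation on the right is $\Pr(|u'g|>c\mid\ell_1)=\pi$, because $g$ is independent of $\|x\|$. Integrate over $\ell_1$. ∎

*Proof of Theorem 5.* In the notation of the proof of Theorem 1, $b_w=0$ and $\Omega^{-1/2}(T-\tau\mathbf 1)=\sqrt v\,g$, where $g=G'a$. So $\tau\notin C$ exactly when $|u_{\hat w}'g|>k_\alpha\|g\|$.

For a fixed unit vector $u$, this event has probability $\alpha$ given $\|g\|$, by the definition of $k_\alpha$. Apply Lemma A3 with $c=k_\alpha\ell$ and integrate over $\ell$. ∎

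### A.4. Necessity of separability

*Proof of Theorem 3.* Separability is preserved when $T$ is replaced by $T-D'\beta$. Thus (a) implies (b) by Corollary 2, and (b) implies (c).

Assume (c). Consider a fallback rule with $f\neq0$. Let $U$ and $\tilde U$ be the standardized errors of its two pools. Let $Z$ be the standardized value of $f'Dw$, with standardized cutoff $r_0>0$. Put $c=z_{1-\alpha/2}$.

Let $\Psi(\varrho)$ be the probability of $[-c,c]\times[-r_0,r_0]$ for a standard normal pair with correlation $\varrho$ and density $\phi_\varrho$. The size is

$$\Pr(|U|>c,|Z|\le r_0)+\Pr(|\tilde U|>c,|Z|>r_0)=\alpha+\Psi\{\operatorname{corr}(\tilde U,Z)\}-\Psi\{\operatorname{corr}(U,Z)\}.$$

The function $\Psi$ is even. The identity of Plackett (1954) gives $\Psi'(\varrho)=2\{\phi_\varrho(c,r_0)-\phi_\varrho(c,-r_0)\}$, which is positive for $\varrho>0$. So (c) requires

$$|\operatorname{corr}(\tilde U,Z)|\le|\operatorname{corr}(U,Z)|. \tag{A3}$$

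This is the comparison of own and competing fit in Proposition 1 of Hoshino and Nakano (2026), now required of every pair of pools.

Define the $J\times J$ matrices

$$C_\beta=\operatorname{Var}(T-D'\beta),\qquad M_f=\operatorname{Cov}(T,D'f),\qquad M_{\beta f}=\operatorname{Cov}(D'\beta,D'f).$$

Put $y=(M_f-M_{\beta f})w$. By (A3), $w$ maximizes $(x'y)^2/(x'C_\beta x)$ over the open positive orthant. If the maximum is zero, then $y=0$. Otherwise the first-order condition makes $y$ a multiple of $C_\beta w$.

Every positive vector is therefore an eigenvector of $C_\beta^{-1}(M_f-M_{\beta f})$, which must then be a multiple of the identity. For every $f$ and all small $\beta$, there is thus a scalar $k(\beta,f)$ with

$$M_f-M_{\beta f}=k(\beta,f)\,C_\beta . \tag{A4}$$

At $\beta=0$, this gives $M_f=k_fC_0$ with $k_f=k(0,f)$. Next take $\beta=tf$, with $t\neq0$ small and $tk_f\ne1$. Writing $k=k(tf,f)$, equation (A4) becomes

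$$k_fC_0-tM_{ff}=k\{(1-2tk_f)C_0+t^2M_{ff}\}.$$

If $M_{ff}$ were not a multiple of $C_0$, comparing coefficients would give $k=-1/t$ and then $tk_f=1$. So every $M_{ff}$ is a multiple of $C_0$, and hence so is every $C_\beta$.

By (A4), $M_{\beta f}$ is a multiple of $C_0$ for small $\beta$, and by linearity for all $\beta$. The covariance between any two rows of $Y$ is therefore a multiple of $C_0$. This is separability with $\Omega=C_0$. ∎

### A.5. Worst-period fit

*Proof of Proposition 4.* Let $Z,W$ be independent standard normal vectors in $\mathbb R^2$. For $0<\delta<1$, put $\zeta_1=Z$ and $\zeta_2=(1-\delta^2)^{1/2}Z+\delta W$. Independently, let $e_1,e_2$ be jointly standard normal with correlation $(1-\delta^2)^{1/2}$.

For $0<\epsilon<1$, take $n_1=(-\epsilon,2)'$ and $n_2=(-1,1)'$, and set

$$D_j=(n_1'\zeta_j,\ n_2'\zeta_j)',\qquad T_j=\tau+(\zeta_{j1}+e_j)/\sqrt2 .$$

Assumption 1 and parallel trends hold. Let $p_1=0$ and $p_2=\delta s$ for some $s>0$. Write

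$$q(z)=\max_i|n_i'z|,\qquad F(x)=\Pr(|x+e_1|>\sqrt2\,z_{1-\alpha/2}).$$

The size minus $\alpha$ is

$$\mathbb E\left[\{F(\zeta_{21})-F(\zeta_{11})\}\,\mathbf 1\{q(\zeta_2)+\delta s<q(\zeta_1)\}\right].$$

Divide by $\delta$ and let $\delta\downarrow0$. Since $F'$ is bounded and $q$ is differentiable almost everywhere, dominated convergence gives the limit

$$\mathbb E\left[F'(Z_1)W_1\mathbf 1\{\nabla q(Z)'W<-s\}\right]=-\sum_{i=1}^2\frac{n_{i1}}{\|n_i\|}\,\phi\!\left(\frac s{\|n_i\|}\right)I_i ,$$

where $I_i=\mathbb E[F'(Z_1)\operatorname{sgn}(n_i'Z)\mathbf 1\{|n_i'Z|=q(Z)\}]$.

At $\epsilon=0$ and $Z_1=x>0$, the first gap is the larger exactly when $Z_2>x/3$ or $Z_2<-x$. Therefore

$$I_1=2\int_0^\infty F'(x)\{\Phi(-x/3)-\Phi(-x)\}\phi(x)\,dx>0 .$$

By continuity, $I_1>0$ for some $\epsilon>0$. The first term of the limit is then positive. It dominates the second for large $s$, because $\|n_1\|>\|n_2\|$. Fix such an $s$ and take $\delta$ small. ∎

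### A.6. Large samples

*Proof of Corollary 6.* Fix $\epsilon\in(0,1)$. With probability tending to one, $\hat\sigma_w\ge(1-\epsilon)\sigma_w$ for all $w$. It suffices to prove the result with the true standard errors and $(1-\epsilon)c$ in place of $c$, and then let $\epsilon\downarrow0$.

Let $G_n$ be the standardized matrix in the statement and $G$ its normal limit. Each of the two events in (3) has the form $\{G_n\in\mathcal E_n\}$, where $\mathcal E_n$ is defined by a first-order formula over the reals of bounded length. By the Tarski–Seidenberg theorem, $\mathcal E_n$ is a Boolean combination of boundedly many polynomial sign conditions of bounded degree.

We now follow the compactness argument in Appendix A of Hoshino and Nakano (2026). Discard identically zero polynomials and normalize the other coefficient vectors to unit length. Any subsequence has a further subsequence along which the Boolean formula is fixed and each polynomial converges to a nonzero limit. The zero sets of these limits have normal probability zero. Off them, the indicators of $\mathcal E_n$ converge locally uniformly to a locally constant function.

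Hence $\Pr(G_n\in\mathcal E_n)-\Pr(G\in\mathcal E_n)\to0$ for both events. Theorem 1, applied to $G$ at each $n$, completes the proof. ∎
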